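# Branching to $\mathfrak{gl}(1|1)$ without subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diagonal $\mathfrak{gl}(1|1)$-subalgebra of a symmetrizable Kac–Moody superalgebra depends on parameters $\tau_1,\dots,\tau_k$. We prove that every simple highest weight module restricts to it as a sum of projective and one-dimensional modules, provided that no nonzero homogeneous polynomial with nonnegative integer coefficients vanishes at $\tau$. The case $k=1$ includes a conjecture of Entova-Aizenbud, Serganova and Sherman on $\mathfrak{osp}(2m+1|2n)$. Zeros of Schur polynomials give counterexamples for $\mathfrak{gl}(k|k)$. From this we obtain an exact criterion for any multiplicatively closed set of parameters.

## 1. Introduction

### 1.1.

Let $\mathfrak{gl}(1|1)$ have its usual basis $h,c,x,y$, with $c$ central and
$$[h,x]=x,\qquad [h,y]=-y,\qquad [x,y]=c.$$
Call a module *good* if it is a direct sum of finite-dimensional projective modules and one-dimensional modules. The finite-dimensional good modules form the category $\operatorname{Rep}^+\mathfrak{gl}(1|1)$ of [EASS23]. For the double complex defined by $x$ and $y$ on the invariants of $c$, goodness is the $\partial\bar\partial$-lemma.

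Let $L$ be a simple finite-dimensional module over a finite-type Kac–Moody superalgebra $\mathfrak g$. Entova-Aizenbud, Serganova and Sherman proved two branching theorems for $L$ [EASS23, §1.3]:

- Its restriction to a diagonal $\mathfrak{gl}(1|1)$-subalgebra has no non-projective indecomposable summand of superdimension zero.
- Its restriction to a root subalgebra is good if $\mathfrak g=\mathfrak{gl}(m|n)$ or $\mathfrak{osp}(2m|2n)$.

They conjectured the second statement for $\mathfrak{osp}(2m+1|2n)$. Their proofs use the computation of the Duflo–Serganova functors on simple modules in [HW21] and [GH20].

We extend both theorems to all simple highest weight modules over all symmetrizable contragredient superalgebras, and the second from root subalgebras to diagonal ones. For diagonal subalgebras the answer depends on the arithmetic of the embedding.

### 1.2. Dependence on the parameters

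Let $\mathfrak g$ be a symmetrizable contragredient Lie superalgebra (see §2.2). Let $\alpha_1,\dots,\alpha_k$ be pairwise orthogonal isotropic odd simple roots, with root vectors normalized by $(e_i,f_i)=1$. For $\tau\in(\mathbb C^\times)^k$ put
$$x=\sum_{i=1}^k e_i,\qquad y=\sum_{i=1}^k\tau_if_i,\qquad c=[x,y],$$
and choose $h$ in the Cartan subalgebra with $\alpha_i(h)=1$ for $1\le i\le k$. These elements span a *diagonal subalgebra* $\mathfrak s_\tau\cong\mathfrak{gl}(1|1)$ of rank $k$.

A *positive polynomial* is a nonzero homogeneous polynomial with coefficients in $\mathbb Z_{\ge0}$. We call $\tau$ *admissible* if no positive polynomial vanishes at $\tau$. For example, $\tau$ is admissible if $k=1$, if all $\tau_i$ are positive, or if the $\tau_i$ are algebraically independent. Admissibility is preserved by field automorphisms of $\mathbb C$, so $(1,1-\sqrt2)$ is admissible too.

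**Theorem 1.1.** *Let $L$ be a simple highest weight $\mathfrak g$-module.*

1. *For every $\tau$, the restriction of $L$ to $\mathfrak s_\tau$ has no non-projective indecomposable summand of superdimension zero.*
2. *If $\tau$ is admissible, the restriction is good.*

Part (2) is false for general $\tau$. Its hypothesis is optimal in the following sense.

**Theorem 1.2.** *Let $T\subseteq\mathbb C^\times$ be closed under multiplication. The following are equivalent.*

1. *No nonempty finite sum of elements of $T$, with repetitions allowed, is zero.*
2. *For all $\mathfrak g$, $k$ and $\tau\in T^k$, every simple highest weight $\mathfrak g$-module is good over $\mathfrak s_\tau$.*
3. *For all $k$ and $\tau\in T^k$, every simple finite-dimensional $\mathfrak{gl}(k|k)$-module is good over $\mathfrak s_\tau$.*

Here $\mathfrak{gl}(k|k)$ carries the supertrace form, and $\alpha_i=\varepsilon_i-\delta_i$. In rank two we can give the full answer for this algebra.

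**Theorem 1.3.** *All simple finite-dimensional $\mathfrak{gl}(2|2)$-modules are good over $\mathfrak s_{(\tau_1,\tau_2)}$ if and only if $\tau_1/\tau_2$ is not a root of unity different from $1$.*

*Remark 1.4.* Theorem 1.3 shows that admissibility need not be necessary for one fixed algebra. We do not know whether every non-admissible $k$-tuple fails for some $\mathfrak g$ with that same $k$, since the counterexamples used in Theorem 1.2 may have larger rank. We do not treat $\mathfrak q(n)$, where goodness fails already for root subalgebras [EASS23, §5.5].

### 1.3. Applications

In finite type, every diagonal subalgebra in the sense of [EASS23] is some $\mathfrak s_\tau$, and root subalgebras have $k=1$. Thus we obtain:

**Corollary 1.5.** *Let $\mathfrak g$ be $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(m|2n)$, $D(2|1;a)$, $G(3)$ or $F(4)$. The restriction of a simple finite-dimensional $\mathfrak g$-module to a root subalgebra $\mathfrak{gl}(1|1)$, or to a diagonal one with admissible parameters, lies in $\operatorname{Rep}^+\mathfrak{gl}(1|1)$.*

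This proves the conjecture on $\mathfrak{osp}(2m+1|2n)$. In defect one, closely related restrictions of simple modules are described in [EASS25, §3], and we claim no novelty for that case of the corollary.

### 1.4. Summary of article

Section 2 reduces the problem to certain finite-dimensional pieces of $L$. Section 3 states Kähler identities on these pieces and deduces Theorem 1.1 from the characteristic polynomial of a Laplacian. Section 4 constructs the counterexamples, and Section 5 gives the applications. The appendix proves the Kähler identities.

Several ingredients are borrowed. The Laplacian argument is modelled on the proof of the $\partial\bar\partial$-lemma (see [DGMS75]). Symmetrization of multilinear weight spaces goes back to Schechtman and Varchenko [SV91]. The Casimir connection is due to De Concini, Millson–Toledano Laredo [MTL05] and Felder–Markov–Tarasov–Varchenko [FMTV00], and its irreducibility on weight spaces was studied in [MTL05]. The deep inputs are Mochizuki's theorem on limits of harmonic bundles [Mo07] and the descent lemma of Cattani, Kaplan and Schmid [CKS87].

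## 2. Preliminaries and notation

### 2.1. Modules over $\mathfrak{gl}(1|1)$

We work over $\mathbb C$, and $h,c$ always act semisimply. We use the description of finite-dimensional modules in [EASS23, §§2 and 4.4].

Up to parity and twists by characters, the non-projective indecomposables are $W(n)$ for $n\in\mathbb Z$, and $X(n),Y(n)$ for $n>0$. The element $c$ kills them, and $W(0)$ is one-dimensional. Those of superdimension zero are the $X(n)$ and $Y(n)$. Contragredient duality exchanges $W(n)$ and $W(-n)$.

On the invariants of $c$, the cohomologies of $x$, $y$ and $x+y$ have the following dimensions.

| | projective | $W(n)$ | $X(n)$ | $Y(n)$ |
|---|---|---|---|---|
| $DS_x$ | 0 | 1 | 0 | 2 |
| $DS_y$ | 0 | 1 | 2 | 0 |
| $DS_{x+y}$ | 0 | 1 | 0 | 0 |

In particular, a module killed by both $DS_x$ and $DS_y$ is projective. By inspection, every good module satisfies
$$\ker x\cap\operatorname{im}y\subseteq\operatorname{im}x. \tag{2.1}$$

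### 2.2. Contragredient superalgebras

Let $I$ be a finite set with a parity function, and let $(a_{ij})_{i,j\in I}$ be a symmetric complex matrix. Fix a finite-dimensional space $\mathfrak h$ with a nondegenerate symmetric form, and linearly independent $\alpha_i\in\mathfrak h^*$ with $(\alpha_i,\alpha_j)=a_{ij}$. Let $h_i\in\mathfrak h$ correspond to $\alpha_i$.

The superalgebra $\mathfrak g$ is generated by $\mathfrak h$ and elements $e_i,f_i$ of weights $\pm\alpha_i$ and of the parity of $i$. One imposes $[e_i,f_j]=\delta_{ij}h_i$ and divides by the largest ideal meeting $\mathfrak h$ trivially. We use these standard facts (see [Ka90] and [Mu12]).

- There is a nondegenerate even invariant form on $\mathfrak g$ with $(e_i,f_j)=\delta_{ij}$.
- If $a_{ij}=0$, then $[e_i,e_j]=[f_i,f_j]=0$.
- The simple module $L=L(\lambda)$ is spanned by monomials in the $f_i$ applied to the highest vector $v_\lambda$. A vector of weight other than $\lambda$ that is killed by all $e_i$ is zero.
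- $L$ has a nondegenerate symmetric bilinear form, the Shapovalov form, for which weight spaces are orthogonal and $e_i$ is adjoint to $f_i$.

### 2.3. Strings

Let $J=\{1,\dots,k\}\subseteq I$ index the roots defining $\mathfrak s_\tau$. For $\beta\in\sum_{j\notin J}\mathbb Z_{\ge0}\alpha_j$, the corresponding *string* of $L$ is
$$M=\bigoplus_{n\in\mathbb Z_{\geq0}^k}M_n,\qquad M_n=L_{\lambda-\beta-\sum n_i\alpha_i}.$$
Each string is stable under $e_i,f_i$ for $i\in J$, and $L$ is the direct sum of its strings.

The $f_i$ with $i\in J$ anticommute and square to zero. Hence $M_n=0$ unless all $n_i\le\operatorname{ht}\beta+1$, so $M$ is finite-dimensional.

For $i\in J$, the element $h_i$ acts on $M$ by the scalar $(\lambda-\beta,\alpha_i)$. We call $M$ *neutral* if all these scalars vanish.

**Lemma 2.1.** *A string which is not neutral is projective over every $\mathfrak s_\tau$.*

*Proof.* If $h_i\neq0$ on $M$, then $[x,f_i]=h_i$ and $[y,e_i]=\tau_ih_i$ are nonzero scalars. Hence $DS_xM=DS_yM=0$. ∎

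## 3. A Laplacian

Throughout this section $M$ is a neutral string and $i$ runs over $J$. All the operators $e_i,f_i$ anticommute on $M$, so they commute with $N=\sum_if_ie_i$.

### 3.1. Kähler identities

The next theorem is proved in the appendix.

**Theorem 3.1.** *There are gradings $M_n=\bigoplus_dM_n^d$, and a positive definite Hermitian form on $M$ for which the $M_n$ are orthogonal, with the following properties.*

1. *The operators $e_i,f_i$ have degree $-1$, and $N^d:M^d\to M^{-d}$ is bijective for all $d\ge0$.*
2. *Let $\Lambda$ be the unique operator of degree $2$ such that $[\Lambda,N]$ acts on $M^d$ by $d$. Then $e_i^\dagger=[\Lambda,f_i]$.*

The operator $\Lambda$ preserves each $M_n$. Put $x'=[\Lambda,x]$ and $y'=[\Lambda,y]$. Applying $\operatorname{ad}\Lambda$ to $xy+yx=0$ gives two expressions for one operator:
$$\Delta:=xy'+y'x=-(x'y+yx'). \tag{3.1}$$

Let $t$ act on $M_n$ by $\prod_i\tau_i^{-n_i}$. Then
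$$y=t^{-1}\Big(\sum_i f_i\Big)t,\qquad y'=\sum_i\tau_ie_i^\dagger=t^{-1}x^\dagger t. \tag{3.2}$$
In particular $y'^2=0$. By (3.2) and the Shapovalov form, $x$ and $y$ have the same rank $\rho$, which does not depend on $\tau$.

### 3.2. The polynomial of a string

Define
$$q_M(\tau)=\operatorname{tr}\textstyle\bigwedge^\rho(y'x).$$
This is the $\rho$-th elementary symmetric function of the eigenvalues of $y'x$.

The polynomial $q_M$ is the same for every grading satisfying Theorem 3.1(1). Indeed, such a grading splits the monodromy filtration of $N$. So it identifies $M$, with its operators $e_i,f_i,\Lambda$, with the associated graded of that filtration.

**Lemma 3.2.** *If $q_M(\tau)\ne0$, then $M$ is good over $\mathfrak s_\tau$.*

*Proof.* The operator $y'x$ has rank at most $\rho$, so it has exactly $\rho$ nonzero eigenvalues, counted with multiplicity. The same then holds for $xy'$. Both products of these two operators vanish, so $\Delta$ has exactly $2\rho$ nonzero eigenvalues.

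By (3.1), $\Delta$ commutes with $x$ and $y$ and acts by zero on their cohomology. It also commutes with $h$. Write $M=K\oplus K'$, with $\Delta$ nilpotent on $K$ and invertible on $K'$. Then $DS_xK'=DS_yK'=0$, so $K'$ is projective. Moreover,
$$\dim K=\dim M-2\rho=\dim DS_xM=\dim DS_xK.$$
Hence $x=0$ on $K$. The same count gives $y=0$ on $K$. ∎

**Lemma 3.3.** *The polynomial $q_M$ is nonzero and homogeneous of degree $\rho$, and its coefficients are nonnegative real numbers.*

*Proof.* Choose an orthonormal basis of weight vectors. For a set $P$ of basis vectors, let $t_P$ be the product of the eigenvalues of $t$ on them. By (3.2) and the Cauchy–Binet formula,
$$q_M(\tau)=\sum_{|P|=|P'|=\rho}|\det x_{P',P}|^2\;t_{P'}/t_P.$$
The operator $e_i$ lowers $n_i$ by one. So $t_{P'}/t_P$ is a monomial of degree $\rho$ whenever the minor is nonzero. At least one minor is nonzero, because $x$ has rank $\rho$. ∎

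**Lemma 3.4.** *The polynomial $q_M$ divides a positive polynomial.*

*Proof.* Let $\sigma$ be a field automorphism of $\mathbb C$. Extension of scalars along $\sigma$ turns $\mathfrak g$ into the contragredient superalgebra with matrix $(\sigma(a_{ij}))$. It turns $M$ into a neutral string $M^\sigma$ of a simple highest weight module over that algebra.

It also preserves the conditions in Theorem 3.1(1), which are all that the definition of $q_M$ uses. Thus $q_{M^\sigma}$ is obtained by applying $\sigma$ to the coefficients of $q_M$.

By Lemma 3.3 applied to $M^\sigma$, every conjugate of every coefficient of $q_M$ is real and nonnegative. A transcendental number has non-real conjugates, so the coefficients are algebraic. The product of the finitely many conjugates of $q_M$ therefore has nonnegative rational coefficients. Now clear denominators. ∎

### 3.3. Proof of Theorem 1.1

By Lemma 2.1 it suffices to treat a neutral string $M$. Part (2) follows from Lemmas 3.2 and 3.4.

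For (1), consider a tuple $\tau$ of positive numbers. There $M$ is good, so $x+y$ has rank $\rho$. Such tuples are Zariski dense, so $x+y$ has rank at most $\rho$ for every $\tau$. Hence
$$\dim DS_{x+y}M\ \ge\ \dim DS_xM=\dim DS_yM.$$
By the table in §2.1, no $X(n)$ or $Y(n)$ occurs. ∎

*Remark 3.5.* If $L$ is finite-dimensional, it has finitely many strings. So a single positive polynomial vanishes at every $\tau$ for which $L$ is not good.

## 4. Obstructions from Schur polynomials

### 4.1. A family of simple modules

Write $\mathfrak g=\mathfrak{gl}(k|k)=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$, with $\mathfrak g_0=\mathfrak{gl}_k\times\mathfrak{gl}_k$. Identify $\mathfrak g_{\pm1}$ with $k\times k$ matrices, so that $[u,z]=(uz,zu)$ for $u\in\mathfrak g_1$ and $z\in\mathfrak g_{-1}$. Then $x\in\mathfrak g_1$ is the identity matrix, and $y\in\mathfrak g_{-1}$ is the diagonal matrix $\tau$.

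Let $E$ be an irreducible rational $GL_k$-module. Let $\mathfrak g_0$ act on $R=\operatorname{End}E$ by $(a,b)\varphi=b\varphi-\varphi a$, and let $\mathfrak g_{-1}$ act by zero. Write $L_E$ for the simple quotient of the module induced from $\mathfrak g_0\oplus\mathfrak g_{-1}$. It is finite-dimensional and graded:
$$L_E=R\oplus\mathfrak g_1R\oplus\cdots.$$
Its space of $\mathfrak g_{-1}$-invariants is exactly $R$.

**Proposition 4.1.** *If $\operatorname{tr}_E(\tau^{-1})=0$, then $L_E$ is not good over $\mathfrak s_\tau$. Otherwise $v=\mathrm{id}_E$ spans a direct summand of $L_E$ over $\mathfrak s_\tau$.*

*Proof.* For $z\in\mathfrak g_{-1}$ we have $zxv=(z,z)v=0$. Thus $xv$ is a $\mathfrak g_{-1}$-invariant of degree one, and so $xv=0$. For degree reasons $yv=0$ and $v\notin\operatorname{im}x$.

Next, $R\cap\operatorname{im}y=y\mathfrak g_1R=[\mathfrak g_1,y]R$. Let $\tau$ act on $E$ as an element of $GL_k$. For $u\in\mathfrak g_1$ and $\psi\in R$,
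$$[u,y]\cdot(\tau\psi)=(u\tau,\tau u)\cdot(\tau\psi)=\tau\,[u\tau,\psi].$$
Here $u\tau$ runs over all of $\mathfrak{gl}_k$. By Schur's lemma and complete reducibility, $[\mathfrak{gl}_k,\operatorname{End}E]$ is the space of traceless endomorphisms. Therefore
$$v\in\operatorname{im}y\iff\operatorname{tr}_E(\tau^{-1})=0.$$

If the trace vanishes, then $v$ violates (2.1). If it does not, then $v$ is an $h$-eigenvector in $\ker x\cap\ker y$ which is not in $\operatorname{im}x+\operatorname{im}y$. Such a vector spans a direct summand. ∎

Taking for $E$ the dual of a polynomial representation, we see that every zero of a Schur polynomial in $(\mathbb C^\times)^k$ gives a counterexample.

### 4.2. Proof of Theorem 1.2

Under (1), every $\tau\in T^k$ is admissible, so (2) follows from Theorem 1.1. Clearly (2) implies (3).

Suppose that (1) fails, say $\tau_1+\dots+\tau_k=0$ with $\tau_i\in T$. Apply Proposition 4.1 with $E$ the dual of the standard representation. This contradicts (3). ∎

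### 4.3. Proof of Theorem 1.3

Put $\zeta=\tau_1/\tau_2$. If $\dim E=n+1$, then $\operatorname{tr}_E(\tau^{-1})$ is a nonzero multiple of $1+\zeta+\dots+\zeta^n$. If $\zeta$ has finite order $n+1>1$, then $L_E$ is not good.

Assume now that none of these sums vanishes, and let $L$ be simple. If $L$ has atypicality less than two, then $DS_xL=DS_yL=0$ by [DS05], because $x$ and $y$ have rank two. So $L$ is projective over $\mathfrak s_\tau$.

If $L$ has atypicality two, it is some $L_E$, up to parity and a one-dimensional twist. Moreover $\dim DS_xL\le2$ by [HW21]. Proposition 4.1 gives a one-dimensional summand. By Theorem 1.1(1), its complement is projective apart from at most one twisted copy of some $W(j)$.

The pair $(x,y)$ is conjugate under the torus to $(\sum\sqrt{\tau_i}\,e_i,\sum\sqrt{\tau_i}\,f_i)$. So the Shapovalov form identifies the restriction of $L$ with its contragredient dual. This forces $j=0$. ∎

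## 5. Applications

### 5.1. Finite type

*Proof of Corollary 1.5.* A diagonal subalgebra in [EASS23, §5.2] has $x=\sum x_i$ and $y=\sum y_i$. Here $x_i,y_i$ are nonzero root vectors for $\pm\alpha_i$, and the $\alpha_i$ are linearly independent, pairwise orthogonal isotropic roots.

The real span of the $\alpha_i$ contains no roots except the $\pm\alpha_i$. Indeed, for $\mathfrak{gl}$ and $\mathfrak{osp}$ the $\alpha_i$ have the form $\pm\varepsilon_a\pm\delta_b$ with disjoint indices, and in the exceptional cases $k=1$.

Choose a real functional which vanishes on the $\alpha_i$ and on no other root except the $-\alpha_i$. Perturb it slightly so that it is positive on each $\alpha_i$. The $\alpha_i$ are then simple in the resulting positive system.

With $e_i=x_i$, our subalgebra is $\mathfrak s_\tau$ for $\tau_i=(x_i,y_i)$. A simple finite-dimensional module has a highest weight for every positive system, so Theorem 1.1 applies. ∎

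### 5.2. The category $\operatorname{Rep}^+(\mathfrak g)$

Keep the hypotheses of Corollary 1.5. Let $\operatorname{Rep}^+(\mathfrak g)$ be the Karoubian monoidal category generated by the simple finite-dimensional modules.

In [EASS23] the limits of the two spectral sequences are compared after passing to an associated graded and twisting. On $\operatorname{Rep}^+(\mathfrak g)$ neither step is needed.

**Corollary 5.1.** *On $\operatorname{Rep}^+(\mathfrak g)$ the functors $DS_x$, $DS_y$ and $DS_{x+y}$ are canonically isomorphic as symmetric monoidal functors. The isomorphism $DS_x\cong DS_y$ commutes with $h$.*

*Proof.* Finite-dimensional good modules are closed under tensor products and direct summands. So every object $V$ of $\operatorname{Rep}^+(\mathfrak g)$ is good over $\mathfrak s_\tau$.

The space $(\ker x\cap\ker y)/xy(V^c)$ maps naturally to each of the three cohomologies, compatibly with tensor products. These maps are isomorphisms on projective modules and on one-dimensional modules. ∎

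## 6. Appendix: the Kähler identities

We embed the weight spaces of a string into multilinear weight spaces for a larger superalgebra. The largest of these spaces is the fibre of an irreducible local system, and this provides the Hermitian form.

### 6.1. Polarizations

Put $\epsilon(d)=(-1)^{\lfloor d/2\rfloor}$, so that $\epsilon(d+2)=-\epsilon(d)$.

**Definition 6.1.** Let $V$ be a finite-dimensional space with finitely many commuting operators $N_s$. A *polarization of type $r$* is a grading $V=\bigoplus V^d$ and a Hermitian form $Q$ satisfying two conditions.

- **(P1)** Each $N_s$ has degree $-2$ and is self-adjoint, and $Q(V^d,V^{d'})=0$ unless $d+d'=0$.
- **(P2)** Let $N=\sum t_sN_s$ with all $t_s>0$, and let $d\ge0$. Then $N^d:V^d\to V^{-d}$ is bijective, and
$$\epsilon(d+r)\,Q(v,N^dv)>0\qquad\text{for }0\neq v\in V^d\cap\ker N^{d+1}.$$

Multiplying all $N_s$ by one nonzero constant does not affect the existence of a polarization, since this can be undone by rescaling the graded pieces.

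**Lemma 6.2** (descent; [CKS87, Lemma 1.16], [Ca08, Theorem 3.2]). *Suppose $V$ has a polarization of type $r$. Then $N_sV$ has a polarization of type $r+1$, given by*
$$(N_sV)^d=N_sV^{d+1},\qquad Q'(N_su,N_sv)=Q(u,N_sv).$$

The references treat real Hodge–Lefschetz modules. To apply them, take the even and odd degrees separately. View each as a real space of Hodge–Tate type, with the form $\epsilon(d+r)\operatorname{Re}Q(u,v)$ for $u\in V^d$.

**Theorem 6.3** (Mochizuki). *Let $X$ be a smooth quasi-projective variety, and let $D$ be a divisor with normal crossings at a point $p$. Suppose a semisimple local system on $X\setminus D$ has unipotent monodromy around the branches of $D$ at $p$. Then a nearby fibre $V$, with the logarithms $N_s$ of these monodromies, has a polarization of type $0$.*

*Derivation from* [Mo07]. By Part 5 of that work, the local system has a tame pure imaginary pluri-harmonic metric. Since the monodromy at $p$ is unipotent, the harmonic bundle there has nilpotent residues and trivial parabolic structure.

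The limiting mixed twistor theorem [Mo07, Chapter 12] gives a polarized mixed twistor structure
$$(\mathcal V,\ W,\ \mathcal N_s:\mathcal V\to\mathcal V\otimes\mathcal O(2))$$
on $\mathbb P^1$. Its fibre at $1$ is $(V,N_s)$, up to a common rescaling of the $N_s$.

By [Mo07, §3.7], its associated graded comes from a split complex mixed Hodge structure, polarized by every positive combination of the $N_s$. We may give $\operatorname{gr}^W_d$ the Hodge type $(\lceil d/2\rceil,\lfloor d/2\rfloor)$. Multiplying the pairing by constants depending only on $d$, we obtain (P1) and (P2) on $\operatorname{gr}^WV$.

It remains to identify $V$ with $\operatorname{gr}^WV$ compatibly with the $N_s$. Mixed twistor structures form a Tannakian category, on which the fibre at $1$, filtered by $W$, is a filtered fibre functor (see [Si97, §1]). On the subcategory generated by $\mathcal V$ and $\mathcal O(2)$, this filtration is split by a tensor grading ([Sa72, IV.2.4], [Zi15]). The $\mathcal N_s$ are morphisms, so the $N_s$ have degree $-2$ in this grading. ∎

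**Lemma 6.4.** *Suppose $V$ has a polarization, and a finite group $\Gamma$ acts on $V$ and permutes the $N_s$ by conjugation. Then the polarization may be chosen $\Gamma$-invariant.*

*Proof.* The grading splits the monodromy filtration $W$ of $\sum N_s$, and $W$ is $\Gamma$-stable. The resulting map $\operatorname{gr}^WV\to V$ commutes with all $N_s$ and induces the identity on the associated graded. Its average over $\Gamma$ has the same properties, so it defines an invariant grading.

For this grading, the forms satisfying (P1) and (P2) make up a nonempty convex $\Gamma$-stable set. Average once more. ∎

### 6.2. Multilinear weight spaces

Let $S$ be a finite set with a *colouring* $\pi:S\to I$. Let $\mathfrak g_S$ be the contragredient superalgebra with index set $S$, whose parities and matrix $a_{st}=a_{\pi(s)\pi(t)}$ are pulled back along $\pi$.

Take a simple $\mathfrak g_S$-module of highest weight $\lambda_S$, where $(\lambda_S,\alpha_s)=(\lambda,\alpha_{\pi(s)})$, and call its highest vector $v_S$. For $A\subseteq S$, put $\alpha_A=\sum_{s\in A}\alpha_s$, and let $V_A$ be the weight space of weight $\lambda_S-\alpha_A$. We abbreviate $A\cup\{s\}$ and $A\setminus\{s\}$ to $A+s$ and $A-s$.

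Let $\Gamma_A$ be the group of colour-preserving permutations of $A$. The group $\Gamma_S$ acts on $\bigoplus_AV_A$ by relabelling monomials, and it permutes the $e_s$ and the $f_s$.

For a monomial $w=f_{i_1}\cdots f_{i_m}v_\lambda$ with the same multiset of colours as $A$, set
$$w^A=\sum f_{s_1}\cdots f_{s_m}v_S.$$
The sum runs over the orderings of $A$ with $\pi(s_p)=i_p$ for all $p$.

**Lemma 6.5.** *Put $\gamma=\sum_{s\in A}\alpha_{\pi(s)}$. The map $w\mapsto w^A$ is an isomorphism $L_{\lambda-\gamma}\to V_A^{\Gamma_A}$. Furthermore,*
$$e_sw^A=(e_{\pi(s)}w)^{A-s}\quad(s\in A),\qquad (f_iw')^A=\sum_{s\in A,\ \pi(s)=i}f_s\,w'^{\,A-s}. \tag{6.1}$$

*Proof.* Both formulas hold for formal monomials. For the first, group the orderings by the position of $s$, and commute $e_s$ to the right. The second is immediate from the definition.

A combination of monomials of length $m$ is zero in a simple highest weight module exactly when all products of $m$ raising generators kill it. So the first formula shows that the map is well defined and injective. Averaging monomials over $\Gamma_A$ shows that it is surjective. ∎

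Say that $s\notin A$ is *linked* to $A$ if $(\lambda_S,\alpha_s)\ne0$, or if $a_{st}\ne0$ for some $t\in A$.

**Lemma 6.6.** *If $s$ is linked to $A$, then $f_s:V_A\to V_{A+s}$ is injective and $e_s:V_{A+s}\to V_A$ is surjective. Otherwise $f_sV_A=0$.*

*Proof.* Suppose $0\neq w\in V_A$ and $f_sw=0$. Apply the $e_t$ with $t\in A$ in an order which takes $w$ to a nonzero multiple of $v_S$. Every vector in this chain is killed by $f_s$ and $e_s$, hence by $h_s$.

Comparing consecutive weights gives $a_{st}=0$ for all $t\in A$, and the last weight gives $(\lambda_S,\alpha_s)=0$. So $s$ is not linked. This proves injectivity, and surjectivity follows from the Shapovalov form.

If $s$ is not linked, then $f_s$ kills $v_S$ and supercommutes with $f_t$ for all $t\in A$. ∎

### 6.3. The Casimir connection

For $\emptyset\ne B\subseteq S$, choose bases $e_B^a$ and $f_B^a$ of the root spaces of weights $\alpha_B$ and $-\alpha_B$, with $(e_B^a,f_B^b)=\delta_{ab}$. Put
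$$C_B=\sum_af_B^ae_B^a.$$
Thus $C_{\{s\}}=f_se_s$, and $C_B$ kills $V_A$ unless $B\subseteq A$.

**Lemma 6.7.** *Let $\emptyset\neq B'\subseteq A$, and let $B$ be nonempty and disjoint from $A$. For $z,z'\in\mathfrak g_S$ of weights $-\alpha_B$ and $\alpha_B$ respectively,*
$$zC_{B'}=(C_{B'}+C_{B\cup B'})z\ \text{ on }V_A,\qquad C_{B'}z'=z'(C_{B'}+C_{B\cup B'})\ \text{ on }V_{A\cup B}.$$

*Proof.* Expand $[z,C_{B'}+C_{B\cup B'}]$ by the Leibniz rule, and consider the three kinds of terms.

- The terms containing $[z,e_{B'}^a]$ vanish, since $\alpha_{B'}-\alpha_B$ is not a root.
- The terms containing $[z,f_{B'}^a]$ cancel those containing $[z,e^a_{B\cup B'}]$, by invariance of the form (compare [Ka90, Lemma 2.4]).
- The remaining terms end in $e_{B\cup B'}^a$, so they kill $V_A$.

As $C_{B\cup B'}$ also kills $V_A$, the first identity follows. The second is proved in the same way. ∎

**Proposition 6.8.** *If $V_A\ne0$, then the operators $C_B$ with $B\subseteq A$ act irreducibly on $V_A$.*

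*Proof.* We use induction on $|A|$, the case $A=\emptyset$ being trivial. Let $U\subseteq V_A$ be a nonzero invariant subspace. Let $\Sigma$ be the set of $s\in A$ such that $0\ne f_sV_{A-s}\subseteq U$.

First, *if $e_sU\ne0$ then $s\in\Sigma$*. Indeed, $e_sU$ is invariant by Lemma 6.7, so it equals $V_{A-s}$ by induction. Then $U\supseteq f_se_sU=f_sV_{A-s}$. This space is nonzero because $f_s$ is adjoint to $e_s$. In particular, $\Sigma$ is nonempty.

Call an ordering $(s_1,\dots,s_m)$ of $A$ *linked* if each $s_p$ is linked to $\{s_{p+1},\dots,s_m\}$. By Lemma 6.6, these are exactly the orderings with $f_{s_1}\cdots f_{s_m}v_S\ne0$. So some linked ordering starts in $\Sigma$, and it suffices to show that they all do.

Any two linked orderings are joined by adjacent transpositions through linked orderings. To see this, take the last letter of the second ordering and move it to the end of the first. It is linked to the empty set, and the letters it passes only gain a successor. Then repeat with the next-to-last letter, and so on.

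It remains to consider two linked orderings $(s,t,s_3,\dots,s_m)$ and $(t,s,s_3,\dots,s_m)$ with $s\in\Sigma$. Both $s$ and $t$ are linked to $A-s-t$, and $V_{A-s-t}\ne0$. By Lemma 6.6,
$$e_tU\supseteq e_tf_sV_{A-s}=f_se_tV_{A-s}=f_sV_{A-s-t}\ne0.$$
Hence $t\in\Sigma$. ∎

Let $\xi_s$ be the coordinates on $\mathbb C^S$, and put $\xi_B=\sum_{s\in B}\xi_s$. Let $D$ be the union of the hyperplanes $\xi_B=0$ for which $\alpha_B$ is a root. On the trivial bundle over $\mathbb C^S\setminus D$ with fibre $V_S$, consider
$$\nabla=d-\hbar\sum_BC_B\,\frac{d\xi_B}{\xi_B}.$$

**Corollary 6.9.** *The connection $\nabla$ is flat. If $V_S\neq0$, its monodromy is irreducible for all sufficiently small $\hbar\ne0$.*

*Proof.* For flatness, we must check that along each codimension two intersection, every residue commutes with the sum of the residues. The hyperplanes $\xi_B=0$ through such an intersection are of one of two kinds.

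- They form a pair $B,B'$ which overlap without being nested. Then $e_B^a$ supercommutes with $f_{B'}^b$, and $e_B^ae_{B'}^b$ kills $V_S$. So $C_BC_{B'}=C_{B'}C_B=0$.
- They form a triple $B,B',B\sqcup B'$. By Lemma 6.7, $C_B$ commutes with $C_{B'}+C_{B\cup B'}$. Symmetrically, $C_{B'}$ commutes with $C_B+C_{B\cup B'}$.

This proves flatness.

A meridian of the hyperplane $\xi_B=0$ has monodromy $m_B=1+2\pi\sqrt{-1}\,\hbar C_B+O(\hbar^2)$. So the operators $(m_B-1)/\hbar$ are holomorphic at $\hbar=0$. Their values there generate $\operatorname{End}V_S$, by Proposition 6.8 and Burnside's theorem. Generating $\operatorname{End}V_S$ is an open condition. ∎

### 6.4. Polarizing a string

Let $M\ne0$ be the neutral string attached to $\beta$. We choose $S=S_0\sqcup S_1$ as follows.

The set $S_0$ has colours outside $J$, with $\sum_{s\in S_0}\alpha_{\pi(s)}=\beta$. Suppose $i\in J$ and $\alpha_i$ is orthogonal to $\lambda$ and to every simple root occurring in $\beta$. Then $e_i=f_i=0$ on $M$, and $M_n=0$ for $n_i>0$, so we omit this colour. For every other $i\in J$, put $\operatorname{ht}\beta+1$ elements of colour $i$ into $S_1$.

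For $R\subseteq S_1$, write $U_R=V_{S_0\cup R}$. By neutrality, the operators $e_s,f_s$ with $s\in S_1$ all anticommute on $\bigoplus_RU_R$. Hence the operators $N_s=f_se_s$ square to zero and commute with them. Every $s\in S_1$ is linked to $S_0$, so Lemma 6.6 applies to each of these $e_s$ and $f_s$. In particular $V_S\neq0$, by Lemma 6.5.

**Step 1: the largest space.** Let $p\in\mathbb C^S$ have coordinates $1$ on $S_0$ and $0$ on $S_1$. If $B\subseteq S_1$ and $|B|>1$, then $\alpha_B$ is not a root. So the branches of $D$ at $p$ are just the hyperplanes $\xi_s=0$ for $s\in S_1$.

Their residues are nilpotent. The local monodromies are therefore simultaneously conjugate to the operators $\exp(2\pi\sqrt{-1}\,\hbar N_s)$ [De70, II.5]. By Corollary 6.9, Theorem 6.3 and Lemma 6.4, the space $U_{S_1}=V_S$ with the operators $N_s$ has a $\Gamma_S$-invariant polarization $Q_{S_1}$ of type $0$.

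**Step 2: descent.** Let $F=S_1\setminus R$. Put $e_F=\prod_{s\in F}e_s$, which is defined up to sign, and $N_F=\prod_{s\in F}N_s$.

The map $e_F:V_S\to U_R$ is surjective. Its composite with the injective map $\prod_{s\in F}f_s$ is $\pm N_F$. Hence $U_R\cong N_FV_S$. By repeated use of Lemma 6.2, $U_R$ has a polarization of type $|F|$, given by
$$U_R^d=e_FV_S^{d+|F|},\qquad Q_R(e_Fu,e_Fu')=Q_{S_1}(u,N_Fu').$$

These gradings and forms are compatible with the action of $\Gamma_S$. The formulas show that $e_s$ and $f_s$ have degree $-1$, and that for $s\in R$,
$$Q_{R-s}(e_su,u'')=Q_R(u,f_su'')\qquad(u\in U_R,\ u''\in U_{R-s}). \tag{6.2}$$
For (6.2), write $u''=e_su'$. Both sides then equal $Q_R(u,N_su')$.

**Step 3: invariants.** Given $n$ with $M_n\neq0$, choose $R\subseteq S_1$ having $n_i$ elements of colour $i$, and put $A=S_0\cup R$. By Lemma 6.5, $M_n\cong U_R^{\Gamma_A}$. By (6.1), this identifies $N$ with $\sum_{s\in S_1}N_s$.

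Give $M_n$ the induced grading and the form
$$Q(u,u')=\frac{Q_R(u^A,u'^A)}{n_1!\cdots n_k!}.$$
Neither depends on the choice of $R$. The invariants form a graded $N$-stable direct summand of $U_R$. So we obtain a polarization of $(M_n,N)$ of type
$$r(n)=|S_1|-\sum_in_i.$$

Declare different $M_n$ orthogonal. By (6.1), the operators $e_i,f_i$ have degree $-1$. This proves Theorem 3.1(1). By (6.1) and (6.2), we also have
$$Q(e_iu,u')=Q(u,f_iu'). \tag{6.3}$$
Here the $n_i$ equal terms coming from (6.1) cancel the ratio of the factorials.

### 6.5. Proof of Theorem 3.1(2)

The operators $\Lambda$, $N$ and the degree operator form an $\mathfrak{sl}_2$-triple. Let
$$\theta=\exp(\Lambda)\exp(-N)\exp(\Lambda).$$
For a primitive vector $v$ of degree $j$, we have
$$\theta\,\frac{N^av}{a!}=(-1)^{j-a}\frac{N^{j-a}v}{(j-a)!}. \tag{6.4}$$

Declare the spaces $M_n^d$ orthogonal, and on each of them set
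$$\langle u,u'\rangle=(-1)^d\,\epsilon(d+r(n))\,Q(u,\theta u').$$
By (P1) and (6.4), the Lefschetz decomposition is orthogonal for this form.

Take a nonzero primitive $v\in M_n^j$ and let $d=j-2a$, with $0\le a\le j$. By (P2), the number $Q(N^av,\theta N^av)$ has sign
$$(-1)^{j-a}\epsilon(j+r(n))=(-1)^d\epsilon(d+r(n)).$$
So $\langle\,,\rangle$ is Hermitian and positive definite.

The operator $e_i$ lowers $d$ by one and raises $r(n)$ by one. It therefore reverses the sign $(-1)^d\epsilon(d+r(n))$. By (6.3),
$$\langle e_iu,u'\rangle=-\langle u,\theta^{-1}f_i\theta u'\rangle.$$

Finally, $f_i$ commutes with $N$ and has degree $-1$. If it is nonzero on $M$, it is thus the lowest vector of a two-dimensional $\mathfrak{sl}_2$-submodule of $\operatorname{End}M$, with highest vector $[\Lambda,f_i]$. Formula (6.4) for this submodule gives $\theta^{-1}f_i\theta=-[\Lambda,f_i]$. Hence $e_i^\dagger=[\Lambda,f_i]$. ∎
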